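# Optimal Fluxon Ratchets in Parallel Josephson-junction Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how close a fluxon ratchet can come to an ideal diode in a uniformly biased parallel array with $m$ junctions per period and no applied flux. With two junction sizes and a sawtooth profile of inductances, the fluxon depins in one direction at a fraction $O(\ln m/m)$ of the mean critical current. In the other direction it stays pinned up to a fraction $1-O(\ln m/m)$. With identical junctions, the least distance from the ideal diode is $m^{-4/7}$ up to a logarithmic factor. Lower bounds show that both rates are optimal up to the logarithm, and up to a constant among arrays whose inductances are no larger than ours. All results are proved for the full nonlinear lattice equations.

---

A periodic potential without inversion symmetry can turn an unbiased drive into directional motion [1,2]. Its quality as a rectifier is set by the forces that release a particle in the easy and in the hard direction. Falo, Martínez, Mazo and Cilla [3] proposed to realize such a potential for a fluxon in a parallel Josephson array with alternating critical currents and inductances. Their simulations gave depinning currents $I^\pm$ with $I^-/I^+\approx1.7$. Trías *et al.* [4] measured a ratio near 1.5 and argued that other patterns can shape the potential further.

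Later work moved to long junctions. Goldobin, Sterck and Koelle [5] proposed sawtooth profiles of the width or the field, and simulated a ratio near 4 for the latter. Beck *et al.* [6] measured an asymmetry of about 6.6 with a current injector, and Mertens *et al.* [7] optimized soliton ratchets using collective coordinates. In the perturbation theory of [5] a longer tooth gives a larger ratio. However, that theory treats the fluxon as rigid, which fails near the critical current, and it has no lattice pinning. Large ratios are also known for a different kind of device, in which a tuned flux or self-field makes the critical current itself nonreciprocal [8–10].

In this Letter we prove that *the fluxon ratchet of [3], with a longer unit cell, can be made nearly ideal*, and we find the best rate at which the ideal can be approached. To our knowledge, neither the limit nor the rate has been established before. The sawtooth idea comes from [5]. We use the no-passing property of overdamped chains [11,12], and barrier and sliding arguments of the kind that give one-way blocking of reaction-diffusion fronts [13,14]. Lattice effects are controlled by a version of Neishtadt's iteration [15].

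We first set up the circuit equations and state the results. Next we construct the array and estimate its two depinning currents. We then derive the bounds that competing designs must obey, and end with the response to ac currents.

Consider a ring of $N=qm$ equally shunted, overdamped junctions at zero temperature. Junction $j$ has critical current $a_jI_0$ and receives the bias $II_0$. The plaquette between junctions $j$ and $j+1$, called link $j$, has total inductance $\Phi_0/(2\pi I_0\lambda_j^2)$. The positive sequences $a_j$ and $\lambda_j$ have period $m$. With one trapped fluxon, the phases satisfy $\varphi_{j+N}=\varphi_j+2\pi$ and

$$
\dot\varphi_j=F_j(\varphi)+I,\qquad F_j=J_j-J_{j-1}-a_j\sin\varphi_j,\qquad J_j=\lambda_j^2(\varphi_{j+1}-\varphi_j). \tag{1}
$$

The array simulated in [3] has $m=2$ and $a_j\in\{1,2\}$. We have $F_j=-\partial E/\partial\varphi_j$, where $E=\sum_j[\lambda_j^2(\varphi_{j+1}-\varphi_j)^2/2-a_j\cos\varphi_j]$. Since $F_j$ increases with the neighbouring phases,

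$$
u\le v\ \text{ and }\ u_j=v_j\quad\Longrightarrow\quad F_j(u)\le F_j(v), \tag{2}
$$

with equality only if the neighbours also agree. Hence the dynamics preserves the order of configurations. Phase differences stay bounded in time, because (1) is a heat equation on a ring with a bounded source.

Call $u$ a *lower state* at bias $I$ if $F_j(u)+I\ge0$ for all $j$, and an *upper state* if $F_j(u)+I\le0$ for all $j$. A trajectory starting at a lower state is nondecreasing. Any two states can be ordered by adding a multiple of $2\pi$, so a static state exists whenever a lower and an upper state do. The minimum of $E$ is static at $I=0$. The biases admitting a static state therefore form an interval $[-I^-,I^+]$ containing zero, which is closed by compactness. For $I>I^+$ all phases tend to $+\infty$.

Summing (1) gives $I^\pm\le\bar a$, the mean of the $a_j$. An ideal diode would have $I^+=0$ and $I^-=\bar a$. Below, $c$ and $C$ denote positive absolute constants whose values may change from line to line.

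**Theorem 1.** *Let $0\le\gamma\le1$, $0\le\delta\le1/2$ and $s=\gamma+\delta>0$.*

*(a) For every integer $\lambda\ge C$ and every $m\ge40\lambda/s$ there is a cell with $a_j\in\{1,1+\gamma\}$, $\min\lambda_j=\lambda$ and $\bar a\le1+14\lambda/m$ such that, for all $q\ge1$,*

$$
I^-\ge1-\delta,\qquad I^+\le C\left(\frac{\lambda}{m\,s^{3/4}}+e^{-c\lambda}\right). \tag{3}
$$

*(b) Every array with $q\ge2$, $1\le a_j\le1+\gamma$, $\lambda_j\ge\lambda\ge0$ and $I^-\ge1-\delta$ has*

$$
I^+\ge c\,\min\left\{1,\ \frac{1+\lambda}{m\,s^{3/4}}\right\}. \tag{4}
$$

**Theorem 2.** *Every array, with $a_{\max}=\max a_j$, obeys*

$$
(I^++I^-)^2\le4\pi\,a_{\max}\,m\,\min(I^+,I^-). \tag{5}
$$

Bounds (3) and (4) agree up to a constant once $\lambda\ge C\ln m$. Take $\lambda$ of order $\ln m$, with $m$ large. For the junction sizes of [3], that is $\gamma=1$, the choice $\delta=0$ gives

$$
\frac{I^+}{\bar a}\le C\,\frac{\ln m}{m},\qquad \frac{I^-}{\bar a}\ge1-C\,\frac{\ln m}{m}. \tag{6}
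$$

The ratio $I^-/I^+$ is then at least $cm/\ln m$. By (5), no array with $a_{\max}\le2$ and $I^-\ge1$ can exceed $8\pi m$. For identical junctions, $\gamma=0$, balancing $\delta$ against $I^+$ gives

$$
c\,m^{-4/7}\le\inf\,\max(I^+,1-I^-)\le C\,(\ln m/m)^{4/7}, \tag{7}
$$

where the infimum is over all inductance patterns of period $m$, with $q\ge2$.

We now describe the cell of Theorem 1(a). Put

$$
\kappa=s/2,\qquad n=\lceil6\lambda/\kappa\rceil,\qquad M=\kappa n\in[6\lambda,7\lambda],\qquad \mu=5\lambda\kappa^{-3/4}.
$$

The cell has three parts.

- The *floor*, $-3\lambda\le j<0$, has $\lambda_j=\lambda$ and $a_j=1$.
- The *wall*, $0\le j<n$, has $\lambda_j=\mu+2\gamma j$ and $a_j=1+\gamma$.
- The *ramp* fills the rest of the period. There $a_j=1$, and $\lambda_j$ falls linearly from $\lambda_{n-1}$ to $\lambda$.

Since $\gamma n\le14\lambda$, we have $\bar a\le1+14\lambda/m$ and $\lambda_{\max}\le33\lambda\kappa^{-3/4}$. The floor and wall occupy at most $20\lambda/s\le m/2$ sites. With $\varepsilon=2\lambda_{\max}/m\le C\lambda/(ms^{3/4})$, it follows that

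$$
\lambda_j-\lambda_{j-1}\ge2(a_j-1)\ \text{ on the wall},\qquad \lambda_j-\lambda_{j-1}\ge-\varepsilon\ \text{ elsewhere}. \tag{8}
$$

For the hard direction it suffices to find a lower state at bias $-(1-\delta)$. Writing $\varphi_j=z_j-\pi/2$, we need

$$
F_j=J_j-J_{j-1}+a_j\cos z_j\ge1-\delta .
$$

Work on the sites $-3\lambda\le j<N-3\lambda$ and set $z_j=2\pi$ for $j\ge n-1$. Determine the other phases from the currents $J_j=\kappa(n-1-j)$ on the wall and $J_{-i}=M-2(i-1)$, $1\le i\le3\lambda$, on the floor. The phase rise across the floor exceeds $3\lambda(3\lambda)/\lambda^2>2\pi$, so $z_{-3\lambda}<0$. Replace all negative $z_j$ by zero. There are three kinds of sites to check.

- On the wall, $2\pi-z_j\le\kappa n^2/(2\mu^2)\le\sqrt\kappa$ and $J_j-J_{j-1}\ge-\kappa$. Thus $F_j\ge-\kappa+(1+\gamma)(1-\kappa/2)\ge1-\delta$.
- At floor sites with $z_j>0$ we have $J_j-J_{j-1}\ge2$, so $F_j\ge1$.
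- At all other sites $\cos z_j=1$ and $J_{j-1}=0\le J_j$, so $F_j\ge1$.

This proves $I^-\ge1-\delta$.

The easy direction needs a kink that can be slid through the whole array, including the abrupt edge of the wall, with very little opposing force. We build it from the following maps. Let $S(\varphi)=2\sin(\varphi/2)$ and $\xi(\varphi)=\ln\tan(\varphi/4)$.

**Lemma.** *For $\lambda\ge C$ there are increasing homeomorphisms $P_h$ of $[0,2\pi]$, $0<h\le1/\lambda$, such that for $0<\varphi<2\pi$:*

*(i) $|P_h(\varphi)+P_h^{-1}(\varphi)-2\varphi-h^2\sin\varphi|\le h^2e^{-c\lambda}S(\varphi)$;*

*(ii) $\xi(P_h(\varphi))-\xi(\varphi)\ge h/2$;*

*(iii) $B(\nu,\varphi)=\nu^2[\varphi-P_{1/\nu}^{-1}(\varphi)]$ satisfies $S/2\le\partial B/\partial\nu\le2S$ for $\nu\ge\lambda$.*

*Proof.* We obtain $P_h$ from the separatrix of a modified pendulum. Let $\|\cdot\|_\rho$ be the supremum norm on the strip $|\mathrm{Im}\,\varphi|<\rho$, with $\rho\le2$. Take an odd, $2\pi$-periodic holomorphic function $g$ with $\|g\|_\rho\le10$. Its primitive $w(\varphi)=\int_0^\varphi g$ is even, periodic and bounded by an absolute constant. Let $U_\pm$ solve

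$$
U''=g(U),\qquad U(0)=\varphi,\qquad U'(0)=\pm\sqrt{2w(\varphi)}.
$$

If $0<\sigma\le1/2$ and $|\mathrm{Im}\,\varphi|<\rho-\sigma$, these solutions stay in the strip of half-width $\rho$ for complex times of modulus at most $c\sigma$. For such times $h$ define

$$
T_hg=\frac{U_+(h)+U_-(h)-2\varphi}{h^2}-g(\varphi)=\int_0^1(1-t)\big[g(U_+(th))+g(U_-(th))\big]dt-g(\varphi).
$$

This expression is even in the initial velocity, so the square root causes no branching and $T_hg$ is holomorphic in $\varphi$, $h$ and $g$. It is odd and periodic in $\varphi$, even in $h$, zero at $h=0$, and bounded by 20. The Schwarz lemma in $h$, followed by Cauchy's estimate in $g$, gives for $\|g\|_\rho,\|\tilde g\|_\rho\le5$

$$
\|T_hg\|_{\rho-\sigma}\le C|h/\sigma|^2,\qquad \|T_hg-T_h\tilde g\|_{\rho-\sigma}\le C|h/\sigma|^2\|g-\tilde g\|_\rho . \tag{9}
$$

For complex $|h|\le2/\lambda$, iterate $g_0=\sin$ and $g_{i+1}=\sin-T_hg_i$. A first step with $\rho=2$ and $\sigma=1/2$ gives $\|g_1-g_0\|_{3/2}\le C|h|^2$. Make $k=\lfloor c\lambda\rfloor$ further steps with $\sigma=1/(2k)$, choosing $c$ so small that (9) applies with Lipschitz constant at most $1/2$. By induction,

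$$
\|g_{i+1}-g_i\|_{3/2-i/(2k)}\le C|h|^22^{-i}\qquad(i\le k),
$$

and all iterates have norm below 5 when $\lambda$ is large. Take $g=g_k$, which is real for real $h$ and $\varphi$. Then $\|g-\sin\|_1\le C|h|^2$. The remainder $r=g+T_hg-\sin=g_k-g_{k+1}$ obeys $\|r\|_1\le C|h|^22^{-k}$.

The function $2w-S^2=2\int_0^\varphi(g-\sin)$ vanishes to second order on $2\pi\mathbb Z$. Hence $2w=S^2Q^2$, with $Q=1+O(h^2)$ holomorphic in $h$ and $\varphi$. Let $P_h$ be the time-$h$ map of $U'=S(U)Q(U)$. Solutions of this equation satisfy $U''=g(U)$, so $P_h^{\pm1}(\varphi)=U_\pm(h)$. Since $r$ vanishes at $0$ and $2\pi$, its bound gives (i). The identity $d\xi/dt=Q$ gives (ii).

Finally, $d\ln S/dt=Q\cos(U/2)$ is bounded. Therefore $\varphi-P_h^{-1}(\varphi)=hS(\varphi)b(h,\varphi)$, where $b=1+O(1/\lambda)$ is holomorphic for $|h|\le2/\lambda$. At $h=1/\nu$, Cauchy's estimate yields $\partial_\nu B=S(b-h\,\partial_hb)=S[1+O(1/\lambda)]$. This is (iii). ∎

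Given $y_0\in(0,2\pi)$, define a kink on the infinite chain by $y_{j+1}=P_{1/\lambda_j}(y_j)$. Its currents satisfy $J_{j-1}=B(\lambda_{j-1},y_j)$ and, by (i), $J_j\ge B(\lambda_j,y_j)+\sin y_j-e^{-c\lambda}S(y_j)$. Using $|\sin|\le S$, and then (iii) and (8), we obtain

$$
\begin{aligned}
F_j(y)&\ge B(\lambda_j,y_j)-B(\lambda_{j-1},y_j)-(a_j-1+e^{-c\lambda})S(y_j)\\
&\ge-(2\varepsilon+e^{-c\lambda})S(y_j).
\end{aligned}\tag{10}
$$

Thus upward steps of $\lambda_j$, however large, do not oppose this motion, and they compensate the larger junctions of the wall.

We may assume $\varepsilon\le1/4$, since otherwise (3) follows from $I^+\le2$. To close the ring, put

$$
u_j=\sum_{i\le0}y_{j+iN}+\sum_{i>0}(y_{j+iN}-2\pi),
$$

so that $u_{j+N}=u_j+2\pi$. By (ii), successive values of $\xi(y_{j+iN})$ differ by at least $m/(2\lambda_{\max})=1/\varepsilon$. The distance of $y$ from $\{0,2\pi\}$ is at most $4e^{-|\xi(y)|}$. Leaving out the term with smallest $|\xi|$, these distances add up to at most $Ce^{-1/(2\varepsilon)}\le C\varepsilon$. Consequently

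$$
F_j(u)=\sum_iF_{j+iN}(y)+a_j\Big[\sum_i\sin y_{j+iN}-\sin u_j\Big]\ge-C(\varepsilon+e^{-c\lambda}).
$$

The state $u$ depends continuously on $y_0$. It tends to $-\infty$ as $y_0\to0$ and to $+\infty$ as $y_0\to2\pi$. Let $\chi$ be static at bias $I^+$, and raise $y_0$ until $u$ first touches $\chi$ from below. At the contact site, (2) gives $-I^+=F_j(\chi)\ge F_j(u)$. This completes the proof of Theorem 1(a).

The same bounds hold for any number of fluxons from 1 to $q$. One places copies of $z$ and $y$ in different cells, since the estimates used only that the copies are at least $m$ sites apart.

We turn to the limits on other designs, beginning with Theorem 2. The idea is to compare the energy dissipated in crossing one cell with the peak dissipation rate.

Let $\chi$ be static at $I^+$, and let $\chi'_j=\chi_{j+m}$. These two states are ordered. Otherwise $\min(\chi,\chi')$ would be an upper state that is not static, by the equality case of (2). The velocities obey a linear equation with positive couplings between neighbours, so the trajectory from this state would have all $\dot\varphi_j<0$ for $t>0$. That would give an upper state at a bias above $I^+$, which is impossible. Since $\sum_j(\chi'_j-\chi_j)=2\pi m$, we conclude that $\chi'\ge\chi$.

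Start from $\chi$ at bias $I=I^++\eta$, with $\eta>0$. The trajectory is nondecreasing and unbounded. Let $t_\eta$ be the first time it touches $\chi'$, and put $e=\chi'-\varphi(t_\eta)\ge0$. The inequality $\dot\varphi_j\ge0$ implies

$$
\lambda_j^2e_{j+1}+\lambda_{j-1}^2e_{j-1}\le\eta+(\lambda_j^2+\lambda_{j-1}^2+a_j)e_j .
$$

Iterating from the contact site shows that every $e_j$ is $O(\eta)$, with a constant depending on the array. As $E(\chi')=E(\chi)$, the dissipation rate $D=\sum_j\dot\varphi_j^2$ satisfies

$$
\int_0^{t_\eta}D\,dt=2\pi mI^++O(\eta).
$$

Differentiating (1) gives

$$
\dot D=-2\sum_j\lambda_j^2(\dot\varphi_{j+1}-\dot\varphi_j)^2-2\sum_ja_j\cos\varphi_j\,\dot\varphi_j^2\le2a_{\max}D .
$$

Since $D(0)=N\eta^2$, it follows that

$$
D(t)\le4\pi a_{\max}mI^++O(\eta)\qquad(0\le t\le t_\eta). \tag{11}
$$

Now let $\psi$ be static at bias $-I^-$. After translating it by whole cells, we may assume that $\chi_j>\psi_{j-m}$ for all $j$, but $\chi_j\le\psi_j$ for some $j$. Then $\chi'>\psi$ at every site. For small $\eta$ there is therefore a time $t_*\in[0,t_\eta]$ at which $\varphi\ge\psi$, with equality at some site. At that site (2) gives $\dot\varphi_j\ge I^-+I$.

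Inserting this in (11) and letting $\eta\to0$ yields $(I^++I^-)^2\le4\pi a_{\max}mI^+$. The reflection $\varphi_j\to-\varphi_{-j}$ maps the array to its mirror image and exchanges $I^+$ with $I^-$. Theorem 2 follows.

For Theorem 1(b), fix a small absolute constant $s_0$ and suppose first that $s\ge s_0$. Here $I^-\ge1/2$ and $a_{\max}\le2$, so (5) already gives $I^+\ge1/(32\pi m)$. To obtain the factor $\lambda$, we look more closely at the time $t_*$. Put $d=\varphi-\psi\ge0$ and $K_i=\lambda_i^2(d_{i+1}-d_i)$. Let $A$ be the longest arc around the contact site on which $d\le1/8$. On this arc,

$$
\dot\varphi_i\ge K_i-K_{i-1}-2d_i+\tfrac12\ge K_i-K_{i-1}+\tfrac14 . \tag{12}
$$

If $A$ is the whole ring, summing (12) gives $D\ge N/16$. Otherwise $K$ is negative on the link entering $A$ and positive on the link leaving it, so $\sum_A\dot\varphi_i\ge|A|/4$. Also, $d$ rises from zero to more than $1/8$ within at most $|A|$ links to the right of the contact site. One of these links has $K_i\ge\lambda^2/(8|A|)$. Summing (12) from the left end of $A$ to that link, and using $\dot\varphi\ge0$, gives $\sum_A\dot\varphi_i\ge\lambda^2/(8|A|)$. Hence

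$$
D\ge\frac{1}{|A|}\Big(\sum_A\dot\varphi_i\Big)^2\ge\frac14\sum_A\dot\varphi_i\ge\frac{\lambda}{4\sqrt{32}} .
$$

In both cases (11) yields $I^+\ge c\min(1,\lambda/m)$. This proves (4) for $s\ge s_0$.

Suppose now that $s<s_0$. We may assume $I^+<1/2$. We will show that strong pinning forces the array to contain a very stiff block, which the fluxon must also cross in the easy direction.

Consider an auxiliary array with the same inductances and all $a_j=1$. A static state of the original array at bias $-(1-\delta)$ is a lower state of the auxiliary one at bias $-(1-s)$. All auxiliary trajectories at this bias are therefore bounded. They preserve the inequalities $\varphi_{j+1}\ge\varphi_j$, because the differences obey a homogeneous linear equation with positive couplings. A bounded gradient trajectory accumulates on static states, so there is a nondecreasing static state $z_j-\pi/2$. It satisfies

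$$
J_j-J_{j-1}=1-\cos z_j-s,\qquad J_j=\lambda_j^2(z_{j+1}-z_j)\ge0 . \tag{13}
$$

In particular, the mean of $1-\cos z_j$ is $s$. Let $M=\max J_j$.

Call a site *flat* if $\cos z_j\ge1-s$. The flat sites form a single arc, across which $z$ rises by at most $4\sqrt s$. The current decreases along this arc, by at most $s$ per site, and increases along the rest of the ring. Call a site a *core* site if $\cos z_j\le0$. Each core site raises the current by at least $1/2$, so there are at most $2M$ of them. We need two further facts about the currents.

*First, $M\ge\max(1/4,\lambda/2)$.* If $M<1/4$ there is no core site, so some link has $z_{j+1}-z_j\ge\pi$ and hence $\lambda_j^2\le M/\pi$. The step from $\pi/2$ to $5\pi/2$ across that link is an upper state of the original array at bias $1-2\pi\lambda_j^2>1/2$. This contradicts $I^+<1/2$. Next, $z$ crosses $[\pi/2,3\pi/2]$ in at most $2M+1\le6M$ links. Thus $\pi\lambda^2\le6M^2$, which gives $M\ge\lambda/2$.

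*Second, $\min J_j\le M/2$.* Otherwise all increments $z_{j+m}-z_j$ agree within a factor of two, so each is at least $\pi/q$. For fixed $j$, at most $1+q/3\le5q/6$ of the $q$ phases $z_{j+im}$ then lie within $\pi/6$ of $2\pi\mathbb Z$. Here we use $q\ge2$. The mean of $1-\cos z_j$ would exceed $0.02$, contradicting $s<s_0$.

The current thus falls from $M$ to at most $M/2$ along the flat arc, which must have at least $M/(2s)$ sites. The links between its first $\lfloor M/(2s)\rfloor$ sites carry currents of at least $M/2$. Over these links, $\sum\lambda_j^{-2}\le8\sqrt s/M$. Set $\ell=\lfloor Ms^{-3/4}\rfloor$. For $s_0$ small, they contain at least $s^{-1/4}/4$ disjoint blocks of $\ell$ consecutive links. One block, ending at a flat site $p$, therefore has

$$
\sum_{j=p-\ell}^{p-1}\lambda_j^{-2}\le\frac{32\,s^{3/4}}{M}\le\frac{32}{\ell}. \tag{14}
$$

This inequality persists when $p$ is shifted by multiples of $m$.

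Return to the original array and take $I^+<I\le1/2$. Without a fluxon, the constants $0$ and $\pi/6$ are lower and upper states. Between them lies an $m$-periodic static state $\theta$, and the sum of $a_j\sin\theta_j$ over a cell equals $mI$. For $v=\varphi-\theta$, equation (1) is the gradient flow of

$$
G=\sum_{j=p-N+1}^{p}\Big[\tfrac12\lambda_{j-1}^2(v_j-v_{j-1})^2+W_j(v_j)\Big],\qquad
W_j(v)=a_j\big[\cos\theta_j-\cos(\theta_j+v)-v\sin\theta_j\big].
$$

Because $0\le\theta_j\le\pi/6$ and $1\le a_j\le2$, direct inspection gives

- $W_j\ge0$ on $(-\infty,\pi/2]$, and $W_j'(\pi/2)>0$;
- $W_j\ge1/5$ on $[\pi/4,\pi/2]$;
- $W_j\le11$ on $[-2\pi,0]$, and $W_j(-2\pi)=2\pi a_j\sin\theta_j$.

Choose the initial state $v_j=f(z_j)$. Here $f$ is continuous, vanishes on $[-\pi/2,\pi/2]$, has slope 2 on $[\pi/2,3\pi/2]$, and satisfies $f(z+2\pi)=f(z)+2\pi$. Subtract a multiple of $2\pi$ so that $v_p=0$. Then increase $p$ by the largest multiple of $m$ that keeps $v_p=0$.

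In the window $p-N<j\le p$ we now have $-2\pi\le v_j\le0$. The value $-2\pi$ occurs on fewer than $m$ consecutive sites, and intermediate values occur only at core sites. The elastic energy is at most $2\sum_jJ_j(z_{j+1}-z_j)\le4\pi M$. Thus

$$
G(0)\le4\pi M+22M+2\pi mI\le35M+2\pi mI. \tag{15}
$$

Since $I>I^+$, there is a first time at which $v_p=\pi/2$. No other site of the window can reach $\pi/2$ earlier, since the first one to do so would have $\dot v_j\le-W_j'(\pi/2)<0$. At that time all terms of $G$ are therefore nonnegative.

If $v_j\ge\pi/4$ throughout the block (14), then $G\ge\ell/5$. If not, the Cauchy–Schwarz inequality and (14) show that the elastic energy of the block is at least $(\pi/4)^2\ell/64$. In either case $G\ge\ell/110$. As $G$ cannot increase, (15) gives, for $s_0$ small enough,

$$
2\pi mI\ge\ell/110-35M\ge cMs^{-3/4}\ge c(1+\lambda)s^{-3/4}.
$$

Letting $I\downarrow I^+$ completes the proof of Theorem 1.

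Finally, we apply these results to ac driving. Let $I(t)=I_{ac}\sin\omega t$, with $I^+<I_{ac}\le I^-$. The state $\psi$ that is static at $-I^-$, and all its translates by whole cells, are lower states at every instant. At no frequency can the phases fall back through one of them.

Fix $I_1\in(I^+,I_{ac})$. At constant bias $I_1$, the trajectory from $\psi$ passes the next translate in a finite time. When $\omega$ is small enough, $I(t)\ge I_1$ for at least that long in each period. The fluxon then advances on average at least one cell per period, so $\langle\dot\varphi_j\rangle\ge\omega/q$. For the arrays of (6), this rectification window contains all amplitudes from $C\ln m/m$ to 1.

The rectifier can also work against a load $I_L$. Take a square wave $I(t)=-I_L\pm I_{ac}$ alternating between $-I^-$ and some $I_1\in(I^+,I^-)$. Let $X_\pm$ be the changes of $\sum_j\varphi_j$ in the two half-periods. As the period grows, $X_+\to\infty$. Meanwhile $X_-$ stays bounded, because the phases are trapped between two copies of $\psi$. The ratio of output to input work is

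$$
\frac{I_L\,(X_++X_-)}{I_{ac}\,(X_+-X_-)}\ \longrightarrow\ \frac{I^--I_1}{I^-+I_1}.
$$

Letting $I_1\downarrow I^+$ gives the limiting efficiency known for model current-voltage curves [9,16]. For the arrays of (6) it is $1-O(\ln m/m)$.

To summarize, a parallel array with uniform bias and no applied flux can release a fluxon at an arbitrarily small current in one direction while holding it up to nearly the full critical current in the other. For cells longer than $C\ln m/(\gamma+\delta)$, the least easy depinning current is $(\gamma+\delta)^{-3/4}/m$, up to a factor of order at most $\ln m$. The design is optimal up to a constant among arrays whose inductances are no larger than its own.

The logarithm enters only through the lattice term $e^{-c\lambda}$ in (3). Lattice pinning is indeed exponentially small but nonzero in a uniform chain [17]. We have not decided whether a nonuniform pattern with larger inductances can remove the logarithm. Our constants are also far from optimal, so the best short cells, and the effect of thermal noise on them, remain to be found.

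$$***$$
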